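\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[cal=cm,scr=boondoxo]{mathalfa}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\g}{\mathscr g}
\newcommand{\bb}{\mathbb}
\newcommand{\DD}{\,\mathrm d}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf The possible eigenvalue distributions\\[2mm] of a canonical system}\\[6mm]
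{\small\textbf{Abstract:}
When the determinant of a Hamiltonian vanishes, the Krein--de~Branges formula no longer describes the eigenvalues of the canonical system. We determine which laws of order $\rho\in(0,1)$ can take its place, and how exactly they can hold. A prescribed distribution of eigenvalues is realised on all subintervals simultaneously, with polylogarithmic additive error, if and only if its logarithmic potentials are nonnegative up to such an error.

Where the potential is positive, the spectra of overlapping subintervals satisfy an inclusion--exclusion formula with exponential accuracy. As a consequence the eigenvalues are subject to Schmidt's theorem on irregularities of distribution: the remainder is at least of order $\log r$. For every $\rho$ we construct a system which attains this bound.}
\end{flushleft}

\section{Introduction}

This paper is about the eigenvalues of two-dimensional \emph{canonical systems}
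\[
 y'(a)=zJH(a)y(a),\quad a\in I,
\]
in the limit circle case. Here
\begin{itemize}[label=$\triangleright$]
\item $I=[0,L]$ is a compact interval,
\item the \emph{Hamiltonian} $H\colon I\to\bb R^{2\times2}$ is integrable, and is positive semidefinite and nonzero almost everywhere,
\item $J=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$ and $z\in\bb C$.
\end{itemize}
The \emph{monodromy matrix} $W(a,b;z)=(w_{ij}(a,b;z))$ of a subinterval $[a,b]$ is defined by $\partial_bWJ=zWH(b)$, starting from the identity matrix at $b=a$. We abbreviate $w_{ab}(z):=w_{22}(a,b;z)$ and write $\sigma_{ab}$ for the counting measure of the zeroes of $w_{ab}$. These zeroes are the eigenvalues of a selfadjoint realisation on $[a,b]$.

The Krein--de~Branges formula
\begin{equation}\label{KdB}
 \sigma_{ab}\bigl((0,r]\bigr)=\frac r\pi\int_a^b\sqrt{\det H}+{\rm o}(r)
\end{equation}
is a local Weyl law: each part of $I$ contributes its own share of the spectrum. If $\det H=0$, all shares vanish, and the spectrum is governed by the \emph{rotation angle}, that is, the direction of the range of $H$. Romanov \cite{Ro} found a method for estimating the monodromy matrix in this case. Pruckner and Woracek \cite{PW} refined it and obtained $\log\|W\|\lesssim|z|^{1/(1+\alpha)}$ for $\alpha$-H\"older angles. They also constructed systems with continuous angle which have a prescribed growth up to a logarithmic factor. Langer, Reiffenstein and Woracek \cite{LRW} then determined the growth for every $H$ up to constant factors, and realised regularly varying rates with the same precision. Earlier constructions with prescribed growth are due to Baranov and Woracek \cite{BW}; see \cite{RW} for a survey.

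These results measure the size of the spectrum. The question raised in \cite{PW} also concerns its asymptotics, which, as is pointed out in \cite{LRW}, estimates up to constants cannot detect. We ask which laws of the form
\begin{equation}\label{intro}
 \sigma_{ab}(X)=\int_{m(a)}^{m(b)}\!\!\int_Xf(t,x)\DD x\DD t+{\rm O}\bigl(R(r)\bigr),
 \quad X\subseteq[-r,r]\text{ an interval},
\end{equation}
can replace \eqref{KdB}, and how small $R$ can be. Here $m$ is a change of scale. The density $f$ has order $\rho\in(0,1)$ in the sense of Definition~\ref{density}. It need not be smooth, symmetric, or asymptotic to anything. The answer is expressed by the potential
\[
 \gamma(t,z):=\int_{\bb R}\log\Bigl|1-\frac zx\Bigr|\,f(t,x)\DD x .
\]
Our main results are the following.
\\[1mm]
\emph{Theorem~\ref{char}:}\ Some canonical system obeys \eqref{intro} with polylogarithmic $R$ if and only if the integrals $\int_s^t\gamma(\tau,x)\DD\tau$ are nonnegative up to a polylogarithmic error. Subject to this one condition, the growth of the monodromy matrices of all subintervals can be prescribed up to a polylogarithmic \emph{summand}.
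\\[1mm]
\emph{Theorem~\ref{local}:}\ Where $\gamma$ is positive, a law with small remainder forces the spectrum to be local. Each eigenvalue is then extremely close to an eigenvalue of a short piece of $I$. This applies, for instance, to rotation angles given by fractional Brownian motion.
\\[1mm]
\emph{Theorems~\ref{lower} and \ref{sharp}:}\ Where $f$ and $\gamma$ are both positive, one has $R(r)\gtrsim\log r$, and this bound is attained for every $\rho$. Among the power laws, only those of order $\frac12$ with locally one-sided spectrum, the laws of ordinary strings, can have a smaller remainder.

\smallskip
Two things remain open. We have no information on the regularity of the rotation angle of the systems we construct, and for a general density we do not know the best power of the logarithm.

Several ideas are borrowed. The function $\gamma$ is the Lyapunov exponent given by Thouless' formula \cite{Th}. Comparing zeroes on long and short intervals when transfer matrices are large goes back to Goldstein and Schlag \cite{GS}, in the setting of quasi-periodic Schr\"odinger operators. Our lower bound is a spectral version of Schmidt's theorem \cite{Sc}, and uses the Riesz product of Hal\'asz \cite{Ha}. Subspaces of $L^2(\mu)$ are detected by canonical products with zeroes among the atoms of $\mu$ in \cite{BS,ABB,BB}.

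Sections~2 and 3 contain auxiliary material. The characterisation is proved in Section~4, locality in Section~5, the lower bound in Section~6, and its sharpness in Section~7. Sections~5 and 6 can be read directly after Section~2.

\section{Local Weyl laws and their potentials}

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on the fixed data $f,R,H$, but never on subintervals or on the spectral parameter. Throughout, $\g\colon[1,\infty)\to(0,\infty)$ is continuous and regularly varying with index $\rho\in(0,1)$.

\begin{definition}\label{density}
A \emph{density} is a Borel function $f\colon[0,1]\times\bb R\to[0,\infty)$ which vanishes for $|x|<1$ and satisfies, uniformly in $t$ and $|x|,r\ge1$,
\[
 f(t,x)\lesssim\frac{\g(|x|)}{|x|},\qquad \int_{r\le|x|\le2r}f(t,x)\DD x\gtrsim\g(r).
\]
For $s\le t$ we set
\[
 \nu_{st}(X):=\int_s^t\!\!\int_Xf(\tau,x)\DD x\DD\tau,\qquad u_{st}(z):=\int_s^t\gamma(\tau,z)\DD\tau .
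\]
\end{definition}

\noindent
By Potter's bounds \cite[Theorem~1.5.6]{BGT} there is $C_0$ such that, for $r\ge1$ and $|z|\le r$,
\begin{equation}\label{C0}
 \int_{-r}^rf(t,x)\DD x\le C_0\g(r),\qquad|\gamma(t,z)|\le C_0\g(r),\qquad\gamma(t,ir)\gtrsim\g(r).
\end{equation}
Moreover, $u_{st}(x+iy)$ is nondecreasing in $|y|$, and $u_{st}(x+i)-u_{st}(x)\lesssim1$ because $f$ is bounded.

\begin{definition}
A \emph{remainder} is a nondecreasing function $R\colon[1,\infty)\to[1,\infty)$ with $R(\lambda r)\lesssim\lambda^\theta R(r)$ for some $\theta<1$ and all $\lambda,r\ge1$. We say that $H$ \emph{obeys the law $(f,R)$} if there is a continuous nondecreasing surjection $m\colon I\to[0,1]$ such that
\[
 \bigl|\sigma_{ab}(X)-\nu_{m(a)m(b)}(X)\bigr|\le R(r)
\]
for all $a\le b$ in $I$, all $r\ge1$, and all intervals $X\subseteq[-r,r]$.
\end{definition}

\noindent
By \eqref{KdB}, such $H$ has $\det H=0$ a.e. Recall that $w_{ab}$ is of Cartwright class with real simple zeroes and $w_{ab}(0)=1$; see, e.g., \cite{Re}. If $H$ obeys a law, $w_{ab}$ is therefore a canonical product of genus zero. By Gr\"onwall's lemma, a fixed neighbourhood of $0$ contains no zero of any $w_{ab}$.

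\begin{lemma}\label{basic}
Let $a\le b\le c\le d$ be points of $I$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $z$ has distance at least $\delta$ from the zeroes of $w_{ab}$, then
\[
 1+|w_{12}(a,b;z)|+|w_{21}(a,b;z)|\lesssim(1+|z|)\bigl(1+|z|/\delta\bigr)\,|w_{ab}(z)|.
\]
\item $|\sigma_{ac}(X)-\sigma_{ab}(X)-\sigma_{bc}(X)|\le2$ for every bounded interval $X$.
\item $w_{ad}w_{bc}-w_{ac}w_{bd}=w_{21}(a,b;\cdot)\,w_{12}(c,d;\cdot)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Green's identity,
\[
 M:=\frac1{w_{22}}\begin{pmatrix}w_{12}&-1\\-1&-w_{21}\end{pmatrix}
\]
is a matrix Herglotz function, and $\|M'(0)\|\lesssim\int_I\Tr H$. For a meromorphic Herglotz function $q$ which is regular at $0$, the partial fraction expansion gives $|q(z)-q(0)|\le q'(0)|z|(1+|z|/\delta)$ at distance at least $\delta$ from the poles. Applying this to $v^TMv$, $v\in\bb R^2$, we obtain (i).

Since $W(a,c)=W(a,b)W(b,c)$, we have $w_{ac}/(w_{ab}w_{bc})=1-q_1q_2$, where $q_1,q_2$ are diagonal entries of such matrices $M$. In the upper half-plane this function has an argument in $(-\pi,\pi)$, and (ii) follows. For (iii), take determinants in
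\[
 \begin{pmatrix}w_{21}(a,b)&w_{ab}\\0&1\end{pmatrix}W(b,c)\begin{pmatrix}w_{12}(c,d)&0\\w_{cd}&1\end{pmatrix}
 =\begin{pmatrix}w_{ad}&w_{ac}\\w_{bd}&w_{bc}\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{lemma}\label{pot}
Let $G$ be a canonical product of genus zero with real zeroes, none of them in $(-\epsilon,\epsilon)$. Assume that their counting measure $\sigma$ satisfies $|\sigma(X)-\nu_{st}(X)|\le R(r)$ for all $r\ge1$ and all intervals $X\subseteq[-r,r]$. If $r\ge2$, $|z|\le r$, and $z$ has distance at least $\delta\in(0,1]$ from the zeroes, then
\[
 \bigl|\log|G(z)|-u_{st}(z)\bigr|\le CR(r)\log\frac r\delta,
\]
where $C$ depends only on $f$, $R$ and $\epsilon$.
\end{lemma}
\begin{proof}
We integrate $\log|1-z/x|$ by parts against $\sigma-\nu_{st}$. The range $|x|>2r$ contributes $\lesssim R(r)+r\int_{2r}^\infty R(x)x^{-2}\DD x\lesssim R(r)$. For $\min\{\epsilon,1\}\le|x|\le2r$ we replace the integrand by $\log\max\{|x-z|,\delta\}-\log|x|$. This changes the integral by ${\rm O}(1)$, as $f$ is bounded. The new integrand has supremum and total variation $\lesssim\log(r/\delta)$.
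\end{proof}

\begin{proposition}\label{nec}
Let $H$ obey the law $(f,R)$, and let $r\ge2$. Then
\begin{align*}
 &\log\|W(a,b;z)\|=u_{m(a)m(b)}(z)+{\rm O}\bigl(R(r)\log r\bigr),\quad |z|\le r,\ |\IM z|\ge1,\\
 &u_{st}(x)\ge-CR(r)\log r,\quad s\le t,\ x\in[-r,r].
\end{align*}
\end{proposition}
\begin{proof}
Lemma~\ref{basic}\,(i) and $\det W=1$ give $\log\|W\|=\log|w_{ab}|+{\rm O}(\log r)$, so the first relation follows from Lemma~\ref{pot}. For the second, take $z=x+i$ and use $\|W\|\ge1$.
\end{proof}

\section{An auxiliary theorem on de~Branges chains}

Let $\mu\ne0$ be a finite positive measure on $\bb R$. We use de~Branges' inverse spectral theorem and ordering theorem in the following form; see \cite[Theorems~27, 32, 35, 40]{dB} or \cite[Chapters~4, 5]{Re}. There is a Hamiltonian $H_\mu$ on $[0,\infty)$ with $\Tr H_\mu=1$ which has this property:
\begin{itemize}[label=$\triangleright$]
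\item Let $\mathcal K\ne\{0\}$ be a reproducing kernel Hilbert space of entire functions with the norm of $L^2(\mu)$. Assume that it is invariant under $F\mapsto\overline{F(\bar z)}$ and under all difference quotients $F\mapsto\frac{F(z)-F(\zeta)}{z-\zeta}$. Then, for some $a\in(0,\infty)$, its kernel is
\[
 \int_0^ay(b,\zeta)^*H_\mu(b)y(b,z)\DD b,\qquad y(b,z):=W(0,b;z)^T\tbinom01 .
\]
\end{itemize}
Let $\Phi_a(z)$ be the square root of this integral for $\zeta=z$. It is nondecreasing in $a$, and uniformly for $a\le L$ we have
\begin{equation}\label{Phi}
 |w_{0a}(z)|\le1+\sqrt L\,|z|\Phi_a(z),\qquad
 \Phi_a(z)\lesssim|z|\,|w_{0a}(z)|\ \text{ if }|\IM z|\ge1.
\end{equation}
The first bound is the Cauchy--Schwarz inequality in $w_{0a}-1=z\int_0^a(1,0)H_\mu y$. The second follows from $\Phi_a^2=-\IM(w_{21}\overline{w_{22}})/\IM z$ and Lemma~\ref{basic}\,(i).

The next theorem traps a member of the chain between two given products.

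\begin{theorem}\label{trap}
Let $G,K$ be canonical products of genus zero with real simple zeroes, such that $K/G$ is entire and not constant. Assume that
\[
 \int|G|^2\DD\mu\le B^2,\qquad\sum_{K(\lambda)=0}\frac1{\mu(\{\lambda\})K'(\lambda)^2}\le B^2 .
\]
Then there exists $a\in(0,\infty)$ with
\[
 \frac{|G(z)|}B\le\Phi_a(z)\le\frac{B|K(z)|}{|\IM z|}\quad(z\notin\bb R),\qquad
 \Phi_a(x)^2\mu(\{x\})\le1\quad(x\in\bb R).
\]
\end{theorem}
\begin{proof}
Let $\mathcal K$ consist of all entire $F\in L^2(\mu)$ with
\begin{equation}\label{lag}
 F(z)=K(z)\sum_{K(\lambda)=0}\frac{F(\lambda)}{K'(\lambda)(z-\lambda)}.
\end{equation}
For $F\in L^2(\mu)$ we have $\sum|F(\lambda)/K'(\lambda)|\le B\|F\|$. Hence the right side of \eqref{lag} is entire, and is bounded both by $B\|F\|\max_{|\zeta-z|\le2}|K(\zeta)|$ and by $B\|F\|\,|K(z)|/|\IM z|$. In particular, $\mathcal K$ is a reproducing kernel Hilbert space with the norm of $L^2(\mu)$.

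An entire $F\in L^2(\mu)$ belongs to $\mathcal K$ if and only if it has exponential type zero and $F(iy)/K(iy)\to0$ as $y\to\pm\infty$. Necessity follows from the two bounds. Conversely, the difference of the two sides of \eqref{lag}, divided by $K$, is entire, has type zero, and tends to $0$ along the imaginary axis. Hence it vanishes.

This description shows that $1,G\in\mathcal K$, and that $\mathcal K$ has the invariance properties required above. Thus, for some $a$, the norm of evaluation at $z$ on $\mathcal K$ equals $\Phi_a(z)$. All asserted inequalities follow.
\end{proof}

\section{Characterisation of the possible laws}

The condition found in Proposition~\ref{nec} is the only obstruction.

\begin{theorem}\label{char}
For a density $f$ the following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item There are $C,k$ and a Hamiltonian on a compact interval which obeys the law $(f,C\log^k(2+r))$.
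\item There are $C,k$ such that $u_{st}(x)\ge-C\log^k(2+|x|)$ for all $s\le t$ and $x\in\bb R$.
\end{enumerate}
If {\rm(ii)} holds with an integer $k\ge4$, then {\rm(i)} holds with $k+1$.
\end{theorem}

\noindent
The idea is to approximate $f$ by points $(t_n,\lambda_n)$ in the plane. The point $\lambda_n$ receives a spectral weight which is so small that the system does not notice it before time $t_n$.

\begin{proof}
Proposition~\ref{nec} shows that (i) implies (ii). Assume (ii) with an integer $k\ge4$. All estimates below are uniform in $t\in[0,1]$.

\medskip\noindent\emph{Step 1: the points.}
Extend $f$ to $t\in(1,2]$ by $f(t,x):=f(t-1,x)$. We use \cite[Theorem~1]{ABN}: for each Borel probability measure $\mathsf p$ on a rectangle and each $N\ge2$ there are $N$ points whose number in any axis-parallel rectangle $Q$ is $N\mathsf p(Q)+{\rm O}(\log^{3/2}N)$, with an absolute constant. Apply this to the normalised restriction of $f\DD t\DD x$ to each of the rectangles $[0,2]\times\pm[2^j,2^{j+1}]$, $j\ge0$. For $N$ take the integer part of its mass, and choose no points if the mass is less than $2$. We obtain points $(t_n,\lambda_n)$ with
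\begin{equation}\label{disc}
 \#\{n\mid(t_n,\lambda_n)\in Q\}=\iint_Qf+{\rm O}(\log^{5/2}r)
\end{equation}
for all rectangles $Q\subseteq[0,2]\times[-r,r]$, $r\ge2$. Within each interval $\pm[l,l+1)$, $l\in\bb N$, move the $\lambda_n$ to equidistant positions. This preserves \eqref{disc}, and now $|\lambda_n-\lambda_{n'}|\gtrsim1/|\lambda_n|$ for $n\ne n'$.

Set $G_t(z):=\prod_{t_n\le t}(1-z/\lambda_n)$ and $\omega(z):=A\log^k(2+|z|)$. For large $A$ we have $u_{st}\ge-\omega$, and by Lemma~\ref{pot}
\begin{equation}\label{Gt}
 \bigl|\log|G_t(z)|-u_{0t}(z)\bigr|\le\omega(z)\quad\text{if }|\IM z|\ge1\text{ or }z=\lambda_n .
\end{equation}
Here and in \eqref{Pt}, a product is to be replaced by its derivative at its own zeroes. For these points one applies the lemma with one factor removed.

\medskip\noindent\emph{Step 2: the measure.}
Put $q_n:=u_{0,\min\{t_n,1\}}(\lambda_n)$ and
\[
 \mu:=\sum_n\mu_n\delta_{\lambda_n},\qquad\mu_n:=\exp\bigl(-2q_n-6\omega(\lambda_n)\bigr).
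\]
Since $q_n\ge-\omega(\lambda_n)$ and $\sum e^{-2\omega(\lambda_n)}<\infty$, this measure is finite. If $t_n\le t$, then $G_t(\lambda_n)=0$. If $t_n>t$, then $u_{0t}(\lambda_n)\le q_n+\omega(\lambda_n)$, so that $\mu_nG_t(\lambda_n)^2\le e^{-2\omega(\lambda_n)}$. Hence $\int|G_t|^2\DD\mu\lesssim1$.

\medskip\noindent\emph{Step 3: the larger product.}
Let $p\in\bb N$. By \eqref{disc} and Definition~\ref{density}, for large $j$ there are $\gtrsim j^k$ points with
\[
 2^j\le|\lambda_n|<2^{j+1},\qquad t<t_n\le t+j^k/\g(2^j).
\]
For each $j\ge j_0(p)$ select $pj^{k-2}$ of them, and let $P_t$ be the canonical product with the selected zeroes. Let $2^l\le|z|<2^{l+1}$, where $|\IM z|\ge1$ or $z=\lambda_n$. A zero from the $j$-th group contributes to $\log|P_t(z)|$ the amount $(l-j)\log2+{\rm O}(1)$ if $j\le l-2$, the amount ${\rm O}(l+1)$ if $|j-l|\le1$, and ${\rm O}(2^{l-j})$ otherwise. Thus
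\begin{equation}\label{Pt}
 \log|P_t(z)|=\frac{p\log2}{k(k-1)}\,l^k+{\rm O}_p(l^{k-1}+1).
\end{equation}
Set $K_t:=G_tP_t$. At every zero $\lambda_n$ of $K_t$ we have $u_{0t}(\lambda_n)\ge q_n-C\omega(\lambda_n)$, with $C$ independent of $p$. For $t_n\le t$ this follows from (ii), and for the selected points from \eqref{C0}. If $p$ is fixed large enough, \eqref{Gt} and \eqref{Pt} therefore give
\begin{equation}\label{Kt}
 \log|K_t'(\lambda_n)|\ge q_n+4\omega(\lambda_n)-{\rm O}(1).
\end{equation}
Hence $\sum_{K_t(\lambda_n)=0}\mu_n^{-1}K_t'(\lambda_n)^{-2}\lesssim1$.

\medskip\noindent\emph{Step 4: the Hamiltonian.}
Theorem~\ref{trap} provides points $a(t)$ with
\[
 \log\Phi_{a(t)}(z)=u_{0t}(z)+{\rm O}(\omega(z)),\quad|\IM z|\ge1 .
\]
Since $u_{st}(ir)\gtrsim(t-s)\g(r)$, the function $a(\cdot)$ is strictly increasing. Let $H$ be the restriction of $H_\mu$ to $[0,a(1)]$. By \eqref{Phi},
\begin{equation}\label{v}
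 v(z):=\log|w_{0,a(t)}(z)|-u_{0t}(z)={\rm O}(\omega(z)),\quad|\IM z|\ge1.
\end{equation}

\medskip\noindent\emph{Step 5: counting zeroes.}
Write $\sigma:=\sigma_{0,a(t)}$ and $\nu:=\nu_{0t}$. By \eqref{v}, $w_{0,a(t)}$ has order less than $1$, so $v$ is the potential of $\sigma-\nu$. It is harmonic in the upper half-plane, whence $|\nabla v(z)|\lesssim\omega(z)/\IM z$ for $\IM z\ge2$. From
\[
 \partial_yv(x+2i)=\int\frac2{(x-\xi)^2+4}\DD(\sigma-\nu)(\xi)
\]
we first see that
\begin{equation}\label{unit}
 \sigma([x,x+1])\lesssim\omega(x).
\end{equation}
Let $r\ge2$ and let $X\subseteq[-r,r]$ be an interval. The flux of $\nabla v$ through the boundary of $X\times[2,r]$ vanishes, so $|\int_X\partial_yv(x+2i)\DD x|\lesssim\omega(r)\log r$. The function $\xi\mapsto\int_X\frac{2\DD x}{(x-\xi)^2+4}-\pi1_X(\xi)$ is ${\rm O}(1/(1+\dist(\xi,\partial X)))$, and it is ${\rm O}(r/\xi^2)$ for $|\xi|>2r$. Together with \eqref{unit} this yields $|\sigma(X)-\nu(X)|\lesssim\omega(r)\log r$.

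\medskip\noindent\emph{Step 6: all subintervals.}
Put $m(b):=\sup\{t\mid a(t)\le b\}$, with $\sup\emptyset:=0$. This is a continuous nondecreasing surjection of $[0,a(1)]$ onto $[0,1]$, and $a(t')\le b\le a(t'')$ whenever $t'<m(b)<t''$. By Lemma~\ref{basic}\,(ii), $\sigma_{0b}(X)$ is nondecreasing in $b$ up to an error $2$, while $\nu_{0t}(X)$ is continuous in $t$. So the estimate of Step~5 extends to $\sigma_{0b}-\nu_{0,m(b)}$ for every $b$. Using Lemma~\ref{basic}\,(ii) once more, we obtain it for all subintervals.
\end{proof}

\noindent
Consider in particular the \emph{power densities}
\begin{equation}\label{power}
 f(t,\pm x)=\rho\,c_\pm(t)\,x^{\rho-1},\quad x\ge1,
\end{equation}
where $c_\pm\ge0$ are Borel functions with $c_++c_-\asymp1$. For them
\begin{equation}\label{gam}
 \gamma(t,\pm x)=\frac\pi{\sin\pi\rho}\bigl(c_\mp(t)+c_\pm(t)\cos\pi\rho\bigr)x^\rho+{\rm O}(\log x),\quad x\ge2 .
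\end{equation}

\begin{corollary}\label{cpow}
If $\rho\le\frac12$, every power density is realised with polylogarithmic remainder. If $\rho>\frac12$, this holds if and only if
\[
 \min\{c_+,c_-\}\ge|\cos\pi\rho|\cdot\max\{c_+,c_-\}\quad\text{a.e.}
\]
\end{corollary}

\section{Locality of the spectrum}

By Lemma~\ref{basic}\,(ii) the number of eigenvalues is almost additive. Where the potential is positive, their positions obey an addition rule as well.

\begin{theorem}\label{local}
Let $H$ obey the law $(f,R)$. There is $C>0$ with the following property. Let $a\le b\le c\le d$, let $r\ge2$, let $X\subseteq[-r,r]$ be a compact interval, and set $U:=\inf_Xu_{m(b)m(c)}$. Then every Lipschitz function $\psi$ on $\bb R$ with support in $X$ satisfies
\[
 \Bigl|\int\psi\DD(\sigma_{ad}+\sigma_{bc}-\sigma_{ac}-\sigma_{bd})\Bigr|
 \le Cr^3\exp\Bigl(-\frac U{CR(r)}\Bigr)\Lip\psi .
\]
\end{theorem}
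\begin{proof}
Let $\Sigma$ be the set of all zeroes of $w_{ab},w_{ac},w_{ad},w_{bc},w_{bd},w_{cd}$. It has ${\rm O}(r)$ points in $[-r-1,r+1]$. So the left side is always $\lesssim r^2\Lip\psi$, and we may assume $U>0$.

Let $\delta\in(0,1]$, and let $x_1<x_2$ be points of $X$ with distance at least $\delta$ from $\Sigma$. On the boundary of the rectangle $[x_1,x_2]\times[-1,1]$, Lemma~\ref{basic}\,(i), Lemma~\ref{pot} and the additivity of $u$ give
\[
 \Bigl|\frac{w_{21}(a,b;z)\,w_{12}(c,d;z)}{w_{ac}(z)\,w_{bd}(z)}\Bigr|\le\exp\Bigl(-2U+C_1R(r)\log\frac r\delta\Bigr).
\]
Choose $\delta:=r\exp(-U/(C_1R(r)))$. If $\delta>1$, the trivial bound suffices. Otherwise the quotient is at most $e^{-U}<1$. By Lemma~\ref{basic}\,(iii) and Rouch\'e's theorem, the measure $\sigma_{ad}+\sigma_{bc}-\sigma_{ac}-\sigma_{bd}$ then assigns mass $0$ to $(x_1,x_2)$.

Each component of $\{x\mid\dist(x,\Sigma)<\delta\}$ meets $X$ in an interval of length $\lesssim r\delta$. If the component lies in $X$, it has mass $0$, and $\psi$ oscillates on it by $\lesssim r\delta\Lip\psi$. If it does not, then $|\psi|\lesssim r\delta\Lip\psi$ on it. Summing over the points of $\Sigma\cap X$ gives the bound ${\rm O}(r^2\delta\Lip\psi)$.
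\end{proof}

\begin{corollary}\label{short}
Let $H$ obey the law $(f,R)$ with $R(r)\lesssim r^{\rho-3\epsilon}$, $\epsilon>0$, and assume that $\gamma(t,x)\gtrsim\g(x)$ for all $t$ and large $x>0$. For large $r$ take a partition $a_0<\dots<a_N$ of $I$ with $m(a_j)=j/N$, $N=\lceil r^\epsilon\rceil$. Then every eigenvalue in $[r,2r]$ of the system on $I$ lies within $\exp(-r^\epsilon)$ of an eigenvalue of one of the pieces $[a_{j-1},a_{j+1}]$.
\end{corollary}
\begin{proof}
Let $\psi$ be the tent function of height $1$ and half-width $\exp(-r^\epsilon)$ centred at the eigenvalue. Apply the theorem to $(a_0,a_{j-1},a_j,a_{j+1})$ and $X=[r/2,4r]$. Here $U/R(4r)\gtrsim r^{3\epsilon/2}$. Summation over $j$ gives
\[
 1\le\int\psi\DD\sigma_{a_0a_N}=\sum_{j=1}^{N-1}\int\psi\DD\sigma_{a_{j-1}a_{j+1}}-\sum_{j=1}^{N-2}\int\psi\DD\sigma_{a_ja_{j+1}}+{\rm o}(1).\qedhere
\]
\end{proof}

\noindent
Nothing of this kind holds for a constant invertible Hamiltonian. The next example shows that it does hold for natural random angles of the H\"older type considered in \cite{PW}.

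\begin{example}
Let $B$ be a fractional Brownian motion with Hurst index $\alpha\in(0,1)$, and let $H:=\binom1B\binom1B^T$ on $[0,1]$. Its rotation angle is $\arctan B$. Set $\rho:=1/(1+\alpha)$. We claim that $H$ almost surely obeys a law \eqref{power} with constant $c_+=c_-=c>0$, with $m(a)=a$, and with $R(r)\lesssim r^{\rho-\epsilon}$ for some $\epsilon>0$. By \eqref{gam}, Corollary~\ref{short} then applies.

Let $N(a,b;r)$ be the number of zeroes of $w_{12}(a,b;\cdot)$ in $(0,r]$. By interlacing, it differs from $\sigma_{ab}((0,r])$ by at most $1$. Adding a constant to $B$ conjugates $W$ by a lower unipotent matrix and does not change $w_{12}$. So $N(a,b;r)$ depends only on the increments of $B$ on $[a,b]$, and by self-similarity its distribution depends only on $\ell:=(b-a)r^\rho$. Jensen's formula gives $N(0,1;1)\lesssim1+\int_0^1\Tr H$, which is square integrable. Almost additivity now shows that
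\[
 \|N(a,b;r)\|_{L^2}\lesssim1+\ell,\qquad\bb E\,N(a,b;r)=c\ell+{\rm O}(1).
\]
Replacing $B$ by $-B$ gives the same for negative zeroes. We have $c>0$, since otherwise $W$ would be a polynomial and $B$ a step function.

Cut $[0,b]$ into $n=\lceil r^{\rho/2}\rceil$ equal pieces. For two pieces $d$ steps apart, the cosine of the angle between their spaces of increments is ${\rm O}(d^{2\alpha-2})$ by \cite{NS}. By \cite{KR}, this cosine bounds the correlation of arbitrary square integrable functionals of the two spaces. The sum of the counts of the pieces therefore has variance $\lesssim r^{2\rho}n^{\alpha-1}$. Hence $\|N(0,b;r)-cbr^\rho\|_{L^2}\lesssim r^{\rho-3\epsilon}$ for some $\epsilon>0$. Apply Chebyshev's inequality and the Borel--Cantelli lemma for $r=j^{1/\epsilon}$ and $b\in\{\frac1j,\frac2j,\dots,1\}$. Almost surely the error is ${\rm O}(r^{\rho-\epsilon})$ at all these points, and monotonicity in $r$ and Lemma~\ref{basic}\,(ii) give the claim.
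\end{example}

\section{A lower bound for the remainder}

Locality makes the eigenvalues behave like points in the $(t,x)$-plane, and planar point sets cannot be distributed too evenly.

\begin{theorem}\label{lower}
Let $f$ be a density. Assume we are given $\kappa>0$, a set $T\subseteq[0,1]$ of positive measure, an unbounded set $\mathcal R\subseteq[1,\infty)$, and for each $r\in\mathcal R$ a compact interval $X_r\subseteq[-r,r]$ of length at least $\kappa r$, such that
\[
 f(t,x)\ge\kappa\,\frac{\g(r)}r,\qquad\gamma(t,x)\ge\kappa\,\g(r)\qquad\text{for }(t,x)\in T\times X_r .
\]
Then there is $c>0$, depending only on these data, with the following property. If some Hamiltonian obeys the law $(f,R)$, then $R(r)\ge c\log r$ for all sufficiently large $r\in\mathcal R$.
\end{theorem}

\begin{remark}
Taking $R(r)=C+\frac c2\log r$, we see that the actual error in \eqref{intro} cannot be ${\rm o}(\log r)$ uniformly in $a,b,X$. The hypothesis is not affected by adding terms of lower order to $f$, so a longer asymptotic expansion does not help.
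\end{remark}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $r\in\mathcal R$ be large. We may assume that $R(r)\le\log r$. Write $X:=X_r$, $n:=\g(r)$ and $\eta:=n^{-1/2}$. In this proof $\sigma_{st}$ refers to the interval with endpoints $\min m^{-1}(s)$ and $\min m^{-1}(t)$. For an interval $S$, let $h_S$ be the Haar function equal to $1$ on its left and $-1$ on its right half, and let $\psi_S$ be the tent of height $1$ over $S$. Thus $h_S=\frac12|S|\psi_S'$. Let $\mathcal Y_i$ be the partition of $X$ into $2^i$ equal intervals, and fix the integer $p$ with $2^{p-1}<8C_0n\le2^p$.

\medskip\noindent\emph{Step 1: good times.}
For $\tau_0>0$ let $T_0$ be the set of all $t\in T\cap[\tau_0,1]$ such that $|[t-\tau,t]\setminus T|\le\frac{\kappa\tau}{2(\kappa+C_0)}$ for all $\tau\le\tau_0$. By Lebesgue's density theorem we can fix $\tau_0$ with $|T_0|>0$. For $t\in T_0$, \eqref{C0} gives $u_{t-\eta,t}\ge\frac\kappa2\sqrt n$ on $X$. Theorem~\ref{local} implies that
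\begin{equation}\label{ie}
 \int\psi_Y\DD\bigl(\sigma_{s_1s_2}+\sigma_{t-\eta,t}-\sigma_{s_1t}-\sigma_{t-\eta,s_2}\bigr)={\rm O}(r^{-2})
\end{equation}
whenever $t\in T_0$, $s_1\le t-\eta$, $t\le s_2$, and $Y\in\mathcal Y_i$ with $i\le p$. Since $2^p\lesssim r$, these errors remain ${\rm o}(1)$ after summation over $Y\in\mathcal Y_i$.

Set $\epsilon:=\min\{\frac14,\frac{\kappa^2}{512C_0}\}$. Call a dyadic interval $S\subseteq[0,1]$ \emph{good} if $|S\setminus T_0|\le\epsilon|S|$ and its left neighbour of the same length meets $T_0$. By the density theorem there is $j_0$ such that, for each $j\ge j_0$, the good intervals of length $2^{-j}$ have total length at least $|T_0|/2$. We use only the levels $j_0\le j\le\frac14\log_2n$, and denote their number by $q$. Note that $q\sim\frac\rho4\log_2r$.

\medskip\noindent\emph{Step 2: Haar coefficients.}
On $[0,1]\times X$ consider $D(t,x):=(\sigma_{0t}-\nu_{0t})([\min X,x])$. Then $|D|\le R(r)$. The mean of $Dh_Sh_Y$ over $S\times Y$ equals $-\frac12A(S,Y)$, where
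\[
 A(S,Y):=\frac1{|S|}\int_Sh_S(t)\int\psi_Y\DD(\sigma_{0t}-\nu_{0t})\DD t .
\]
Let $S$ be good with $|S|=2^{-j}$. We claim that
\begin{equation}\label{coef}
 \sum_{Y\in\mathcal Y_i}|A(S,Y)|\le5C_0n|S|\ \ (i\le p),\qquad
 \sum_{Y\in\mathcal Y_{p-j}}|A(S,Y)|\ge\frac{\kappa^2}{64}\,n|S| .
\end{equation}
Choose $s\in T_0$ in the left neighbour of $S$, and let $s'$ be the right endpoint of $S$. By \eqref{ie} we may replace $\sigma_{0t}$ by $\sigma_{s-\eta,t}+(\sigma_{0s}-\sigma_{s-\eta,s})$. The bracket does not depend on $t$ and is annihilated by $h_S$. Thus
\begin{equation}\label{A}
 A(S,Y)=\frac12\iint\psi_S\psi_Yf+\frac1{|S|}\int_Sh_S(t)\int\psi_Y\DD\sigma_{s-\eta,t}\DD t+{\rm O}(r^{-2}).
\end{equation}
For $t\le s'$ we have $\sigma_{s-\eta,t}(X)\le3C_0n|S|+R(r)\le4C_0n|S|$. Together with \eqref{C0}, this gives the first bound in \eqref{coef}.

The partition $\mathcal Y_{p-j}$ has at least $8C_0n|S|$ members. So at least half of them are \emph{empty}, meaning that their interior carries no mass of $\sigma_{s-\eta,s'}$. The first term of \eqref{A}, summed over the empty $Y$, is at least
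\[
 \frac12\cdot\frac{|S|}4\cdot\frac{\kappa r}4\cdot\frac{\kappa n}r=\frac{\kappa^2}{32}\,n|S| .
\]
For $t\in S\cap T_0$ we use \eqref{ie} with $s_1=s-\eta$ and $s_2=s'$, and obtain
\[
 \sum_{Y\text{ empty}}\int\psi_Y\DD\sigma_{s-\eta,t}\le\sigma_{t-\eta,t}(X)+1\le C_0\sqrt n+R(r)+1={\rm o}(n|S|).
\]
The times $t\in S\setminus T_0$ contribute at most $4C_0\epsilon n|S|\le\frac{\kappa^2}{128}n|S|$ to the sum of the second terms. This proves \eqref{coef}.

\medskip\noindent\emph{Step 3: the Riesz product} (cf.\ \cite{Ha}).
Let $\langle\cdot\rangle$ denote the mean over $[0,1]\times X$, and put
\[
 F_j:=-\sum_{S\text{ good},\,|S|=2^{-j}}\ \sum_{Y\in\mathcal Y_{p-j}}\sgn A(S,Y)\cdot h_Sh_Y .
\]
By \eqref{coef}, $\langle DF_j\rangle\ge c_1$, where $c_1\in(0,1]$ depends only on $\kappa$, $C_0$ and $|T_0|$. Consider a product $\Pi$ of at least two different functions $F_l$, with smallest index $i$ and largest index $j$. On each box $S\times Y$ with $|S|=2^{-j}$ and $Y\in\mathcal Y_{p-i}$, it equals $\pm h_Sh_Y$ or $0$, and it vanishes unless $S$ is good. Hence $\langle\Pi\rangle=0$, and by \eqref{coef}
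\[
 |\langle D\Pi\rangle|\le2^{i-p}\cdot\tfrac52C_0n2^{-j}\le2^{i-j}.
\]
With $\beta:=c_1/4$, the function $\Psi:=\prod_j(1+\beta F_j)$ is therefore nonnegative with mean $1$. It follows that
\begin{align*}
 2R(r)\ge\langle D(\Psi-1)\rangle&\ge\beta c_1q-\sum_{i<j}\beta^2(1+\beta)^{j-i-1}2^{i-j}\\
 &\ge(\beta c_1-2\beta^2)q=\frac{c_1^2}8\,q .\qedhere
\end{align*}
\end{proof}

\begin{corollary}
Assume that a law with density \eqref{power} holds with error ${\rm o}(\log r)$. Then $\rho=\frac12$ and $c_+c_-=0$ a.e.
\end{corollary}
\begin{proof}
Where $c_+c_->0$, the two coefficients in \eqref{gam} have positive sum, so one of them is positive. Where $c_\mp=0$, the coefficient belonging to the sign $\pm$ is positive if $\rho<\frac12$. If $\rho>\frac12$, this case occurs only on a null set by Corollary~\ref{cpow}. So if the conclusion fails, there is a sign for which $c_\pm$ and the corresponding coefficient are both bounded below on a set of positive measure. Theorem~\ref{lower} then applies with $X_r=\pm[r/2,r]$.
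\end{proof}

\noindent
The exception does occur. For $H(a)=\binom1a\binom1a^T$ the zeroes of $w_{12}(a,b;\cdot)$ are the numbers $-(\pi j/(b-a))^2$, and the remainder is bounded.

\section{Sharpness in Theorem~\ref{lower}}

\begin{theorem}\label{sharp}
Let $\rho\in(0,1)$ and $f(t,x)=\rho|x|^{\rho-1}$ for $|x|\ge1$. There is a Hamiltonian on a compact interval which obeys the law $(f,C\log(2+r))$ for some $C$.
\end{theorem}

\noindent
We replace the points of Section~4 by a van der Corput sequence, symmetrised in the spirit of Davenport \cite{Da}. For $j\ge0$ split $\bb Z+\frac12$ into the $2^j$ classes
\[
 \{\xi\mid\xi\equiv\pm b\bmod2^{j+1}\},\qquad b=\tfrac12,\tfrac32,\dots,2^j-\tfrac12 .
\]
The class $b$ of level $j$ is the disjoint union of the classes $b$ and $2^{j+1}-b$ of level $j+1$. Assign $[0,1)$ to the class of level $0$. Recursively, assign to these two subclasses the left and the right half, respectively, of the interval of their parent. Each $\xi$ eventually always goes to the left, so its half-open intervals have a common point $t_\xi$. We have $t_{-\xi}=t_\xi$, and $t_\xi$ lies in a dyadic interval if and only if $\xi$ lies in the corresponding class. Set
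\[
 \lambda_\xi:=\sgn\xi\cdot|\xi|^{1/\rho},\qquad G_t(z):=\prod_{t_\xi\le t}\Bigl(1-\frac z{\lambda_\xi}\Bigr).
\]

\begin{lemma}\label{vdc}
Uniformly in $t\in[0,1]$ and $n\ge2$, the number of $\xi\in(0,n]$ with $t_\xi\le t$ is $tn+{\rm O}(\log n)$. Moreover, \eqref{Gt} holds with $\omega(z)=A\log(2+|z|)$ for large $A$.
\end{lemma}
\begin{proof}
For each $i\ge0$, the set $[0,t]\cap[0,1)$ is a disjoint union of dyadic intervals of distinct lengths $2^{-j}\ge2^{-i}$ and a subset of one further dyadic interval of length $2^{-i}$. Taking $2^i\asymp n$ gives the first assertion.

Put $\mathcal D\varphi:=\sum_{t_\xi\le t}\varphi(\xi)-t\int_{\bb R}\varphi$. Call $\varphi\in C^2(\bb R)$ a \emph{bump of size $M$} if it is supported in an interval of some length $\ell$ and $|\varphi^{(l)}|\le M\ell^{-l}$ for $l=0,1,2$. Then $|\mathcal D\varphi|\lesssim M$. This is clear for $\ell\le1$; otherwise take $2^i\asymp\ell$ above. A class of level $j$ consists of two progressions with difference $2^{j+1}$, so by the trapezoidal rule it contributes $\lesssim2^j\int|\varphi''|\lesssim M2^{j-i}$. The remaining subset contributes ${\rm O}(M)$.

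Let $y:=\IM z\ge1$ and $r:=|z|$. Let $\chi$ be smooth, equal to $1$ on $[-\frac14,\frac14]$, and supported in $[-\frac12,\frac12]$. A smooth dyadic partition of unity decomposes the function $x\mapsto\frac1{z-x}-\frac{\chi(x/r)}z$ into boundedly many bumps for each $i\ge0$, of two kinds:
\begin{itemize}[label=$\triangleright$]
\item bumps of size $\lesssim2^{-i}/r$, supported where $|x|\asymp2^{\pm i}r$,
\item bumps of size $\lesssim2^{-i}/y$, supported where $|x|\asymp r$ and $|x-z|\asymp2^iy$.
\end{itemize}
The substitution $x=\lambda_\xi$ has bounded distortion on each of these supports, so it produces bumps of comparable size. It also turns $\chi(x/r)/z$, which is constant near $0$, into a bump of size $\lesssim1/r$. Hence $|\mathcal D(\frac1{z-\lambda_\xi})|\lesssim1/y$.

This is a bound for the gradient of $z\mapsto\mathcal D(\log|1-z/\lambda_\xi|)$, a function which is bounded at $z=i$. Integrating upwards to height $r$, across, and down to $z$, we see that it is ${\rm O}(\log(2+|z|))$. It differs from $\log|G_t|-u_{0t}$ only by the integral over $|\xi|<1$, which obeys the same bound. Finally, the $\lambda_\xi$ are uniformly separated. So $\log|G_t(\lambda_\xi+i)|$ differs by ${\rm O}(1)$ from $\log|G_t(\lambda_\xi)|$, respectively from $\log|G_t'(\lambda_\xi)|$.
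\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We follow the proof of Theorem~\ref{char} with the points $(t_\xi,\lambda_\xi)$ and $\omega(z)=A\log(2+|z|)$. By \eqref{gam} and Lemma~\ref{vdc}, Step~2 remains valid for large $A$. In Step~3 we replace $P_t$ by one even polynomial $P$ of degree at least $6A$, with $P(0)=1$ and simple real zeroes different from all $\lambda_\xi$. We add unit masses at these zeroes to $\mu$. Then \eqref{Kt} holds at the zeroes of $G_t$, and $|G_t|\asymp1$ at the zeroes of $P$. Hence Theorem~\ref{trap} applies, and we obtain \eqref{v} and \eqref{unit} with the present $\omega$.

Write $w:=w_{0,a(t)}$, $\sigma:=\sigma_{0,a(t)}$ and $\nu:=\nu_{0t}$. The space $\mathcal K$ from Theorem~\ref{trap} is now symmetric under $z\mapsto-z$. So its kernel at $0$, which is $-w_{21}(0,a(t);z)/z$, is even. By interlacing, $\sigma(X)-\sigma(-X)={\rm O}(1)$ for all intervals $X$. In view of Step~6, it remains to show that $D(r):=(\sigma-\nu)([-r,r])$ is ${\rm O}(\log r)$.

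Let $r$ be large, $t_\xi\le t$ and $\lambda_\xi\in[r/2,2r]$. The last inequality of Theorem~\ref{trap}, together with \eqref{Phi} and \eqref{v}, gives
\[
 \log|w(\lambda_\xi)|\le u_{0t_\xi}(\lambda_\xi)+C\log r,\qquad\log|w(\lambda_\xi+i)|\ge u_{0t}(\lambda_\xi)-C\log r .
\]
Suppose that $w$ has no zero within distance $1$ of $\lambda_\xi$. Then, by \eqref{unit},
\[
 \log\Bigl|\frac{w(\lambda_\xi+i)}{w(\lambda_\xi)}\Bigr|=\frac12\int\log\Bigl(1+\frac1{(x-\lambda_\xi)^2}\Bigr)\DD\sigma(x)\lesssim\log r ,
\]
and \eqref{gam} yields $(t-t_\xi)r^\rho\lesssim\log r$. By Lemma~\ref{vdc} this happens for only ${\rm O}(\log r)$ indices $\xi$. Since the $\lambda_\xi$ in $[r/2,2r]$ are more than $2$ apart, each of the others has its own zero of $w$ within distance $1$. Thus $\sigma(X)\ge\nu(X)-C\log r$ for all intervals $X\subseteq[r/2,2r]$, and
\begin{equation}\label{mono}
 D(x')\ge D(x)-C\log r,\qquad r/2\le x\le x'\le2r .
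\end{equation}

Let $\varphi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. As $\Delta v=2\pi(\sigma-\nu)$, we have
\[
 \Bigl|\int_r^{2r}D(x)\,\frac{-\varphi'(x/r)}r\DD x\Bigr|
 =\frac1{2\pi}\Bigl|\iint_{\bb C}v\,\Delta\bigl[\varphi(|z|/r)\bigr]\Bigr|
 \lesssim\frac1{r^2}\iint_{|z|\le2r}|v|\lesssim\log r .
\]
For $|\IM z|\ge1$ the last estimate is \eqref{v}. For $|y|<1$ one uses
\[
 |v(x+iy)-v(x+i)|\le\frac12\int\log\bigl(1+(x-\xi)^{-2}\bigr)\DD(\sigma+\nu)(\xi),
\]
whose integral over $|x|\le2r$ is ${\rm O}(r)$.

So a weighted average of $D$ over $[r,2r]$ is ${\rm O}(\log r)$, and the same holds over $[r/2,r]$. By \eqref{mono}, the first average bounds $D(r)$ from above and the second bounds it from below, each up to ${\rm O}(\log r)$.
\end{proof}

\end{document}
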